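# Exact decay rate of vertex operator correlations in gapped 1D models of the sine–Gordon family

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperature, non-integrable systems in the sine–Gordon family are described semiclassically by a thermal gas of kinks that reflect or transmit at random. An approximate mapping to the exclusion process, with one adjustable parameter, predicts a stretched exponential decay of vertex operator correlations when transmissions are rare. We prove this decay law and determine its rate for a general velocity distribution and for velocity dependent transmission of any strength. The Yang–Baxter equation is not required. The collision rule enters through a single diffusion constant, which we characterize exactly, bound from both sides, and compute in the low temperature limit. We also obtain the non-Gaussian limit distribution of the transferred charge.

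## I. Introduction

Real time correlations at finite temperature are directly measurable, but they can rarely be computed in interacting systems. In gapped one-dimensional systems, the semiclassical method [1,2] reduces them to averages over a dilute gas of quasiparticles. For the sine–Gordon (sG) family, these are kinks with topological charge $\pm1$, and the natural observable is

$$C_\eta(x,t)=\big\langle e^{i\eta[\Phi(x,t)-\Phi(0,0)]}\big\rangle .$$

It decays diffusively if all collisions are reflective and exponentially if all are transmissive [2].

Kormos, Vörös and Zaránd [3] allowed both outcomes, with probabilities given by the sG S-matrix, and predicted $\ln C_\eta\propto-\sqrt t$. They assumed that transmissions are rare and uncorrelated, and replaced their probability by its mean. This leads to the simple symmetric exclusion process (SEP), whose current statistics are known [4,5], with a hopping rate left as a free parameter. Their simulations suggested that the law holds more widely.

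Later microscopic progress relied on integrability. Krajnik, Klobas, Bertini and Prosen [6] computed the full counting statistics of a cellular automaton with two velocities and a constant transmission probability, which maps to the stochastic six-vertex model. Tagged particles in a two-velocity gas had been studied much earlier [7]. Fluctuating hydrodynamics reproduces the typical charge fluctuations [8,9], but it postulates the noise and needs the diffusion constant as an input. The integrable sG field theory is a different, ballistic problem [10].

The thermal kink gas is outside the scope of these solutions. Its collision probabilities do not satisfy the Yang–Baxter equation, they come arbitrarily close to both 0 and 1, and they are correlated along infinitely long trajectories. Moreover, $C_\eta$ is exponentially small in $\sqrt t$, so atypical trajectories could dominate it.

Here we derive the long-time behavior of this gas without further approximation. The main idea is that the generating functional of the charges has no zeros in a fixed complex domain. This lets us derive a closed equation for its scaling limit, which has only one solution and is also obeyed by the SEP.

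Sec. II defines the model. Sec. III states and derives the decay law, Sec. IV treats the counting statistics, and Sec. V evaluates the diffusion constant. We conclude in Sec. VI. The technical estimates are proved in the Appendices.

## II. Setup

We set $\hbar=k_B=c=1$. Kink trajectories are straight lines, forming a Poisson process with spatial density $\rho$ and an even velocity density $f$ on $(-1,1)$. The initial charges are independent and equal $\pm1$ with probability $1/2$. When lines with velocities $v>v'$ cross, the charges are transmitted with probability $p(v,v')=p(-v',-v)$ and reflected otherwise. We write

$$\delta=v-v',\qquad r=\frac p{1-p},\qquad \kappa=p(1-p).$$

Our only assumption on the collisions is

$$c_0\,\delta^2\le r(v,v')\le h(v)h(v'),\tag{1}$$

where $c_0>0$, and $h$ is bounded on $[-\frac12,\frac12]$ and has finite moments of all orders under $f$.

The model of Ref. [3], with kink mass $M$, temperature $T$ and coupling $1/\sqrt2<\gamma<1$, has

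$$r=\frac{\sinh^2(\theta/\xi)}{\sin^2(\pi/\xi)},\qquad \xi=\frac{\gamma^2}{1-\gamma^2},\tag{2}$$

where $\theta$ is the rapidity difference. It satisfies (1) at every $T$, with $h\propto(1+|v|)/(1-|v|)$.

We label kinks by their spatial order $n\in\mathbb Z$, with $n\le0$ initially to the left of the origin. At a collision on the bond $(n,n+1)$, the velocities are always exchanged and the charges are exchanged with probability $p$. Since exchanging equal charges has no effect, this defines a random permutation of the labels that is independent of the charges.

Let $S$ be the label of the last kink to the left of $x$ at time $t$. It is the difference of two independent Poisson variables, with mean $\rho x$ and variance $\rho\int dv\,f|x-vt|$. At $x=0$ the variance is $t/\tau$, where $\tau^{-1}=\rho\int dv\,f|v|$.

Let $Y$ be the number of charges that start at labels $\le0$ and end at labels $>S$. Then $Y+S$ charges cross in the opposite direction. The charge $\Delta Q$ between the two operator insertions is therefore a sum of $2Y+S\ge|S|$ independent signs. With $\bar\eta=2\pi\eta/\gamma$,

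$$C_\eta(x,t)=\langle e^{i\bar\eta\Delta Q}\rangle=\big\langle(\cos\bar\eta)^{2Y+S}\big\rangle .\tag{3}$$

We use $\mathbb E$ for the average over collision outcomes at fixed lines. For a quantity $\psi$ attached to collisions, $[\psi]$ is its mean sum per bond and unit time. In particular,

$$[\psi(v,v')]=\rho\int_{v>v'}dv\,dv'f(v)f(v')\,(v-v')\,\psi(v,v').$$

## III. Dynamical correlation function

### A. Long-time behavior

Our main result is the following. *Under assumption (1) there is a constant $0<\mathcal D<\infty$ such that, for $\cos\bar\eta>0$ and uniformly in $|x|\le\mathrm{const}\cdot t^{3/4}$,*

$$\boxed{\;\ln C_\eta(x,t)=-\sqrt{\frac{\mathcal Dt}{\pi}}\;\mathrm{Li}_{3/2}(\sin^2\bar\eta)-\frac{x^2}{4Dt}+o(\sqrt t)\;}\tag{4}$$

*where $D=1/(2\rho^2\tau)$.* The constant $\mathcal D$ describes charge diffusion in the label $n$ and is given by Eq. (16). The free parameter of Ref. [3] is thus $\alpha=\mathcal D\tau$.

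We prove a stronger statement at fixed lines. Put $z=\cos^2\bar\eta\in(0,1)$ and $\zeta=S/\sqrt{4\mathcal Dt}$. For the *regular* line configurations defined below and bounded $\zeta$,

$$\ln\mathbb E\,z^{Y+S/2}=-\sqrt{\mathcal Dt}\;\omega(\zeta)+o(\sqrt t),\tag{5}$$

$$\omega(\zeta)=\sum_{k\ge1}\frac{(1-z)^k}{k^{3/2}}A(\sqrt k\,\zeta),\qquad A(y)=\frac{e^{-y^2}}{\sqrt\pi}+y\,\mathrm{erf}\,y .$$

For the SEP with hopping rate $\mathcal D$, Eq. (5) is the long-time theorem of Imamura, Mallick and Sasamoto [5], specialized to densities $\rho_-=1$ and $\rho_+=0$. Our task is to transfer it to the kink gas.

### B. Charge transport at fixed trajectories

Let $N=\sqrt t$, and use the scaled label $y=n/N$ and the scaled time $s\in[0,1]$. A *window* is a range $|n|\le KN$. We write $\Sigma_N$ for $N^{-3}$ times the sum over collisions up to time $t$. Test functions $\phi(y,s)$ are smooth and compactly supported. Constants $C$ may depend on the window but not on $N$.

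**Regular configurations.** A sequence of line configurations with $N\to\infty$ is regular if:

- (R1) $\Sigma_N(\phi\psi)\to[\psi]\int\phi$ for every $\psi$ in a fixed countable family of bounded local observables. These are functions of the lines within a fixed distance of the collision.
- (R2) In each window, $\Sigma_Nr^2\le C$ after discarding $o(N^2)$ collisions.

Appendix A shows that *for every $\Gamma$ there are events $\mathcal G_N$, of probability at least $1-e^{-\Gamma N}$ for large $N$, such that any sequence of configurations drawn from them is regular.* Regularity and (1) imply, in each window,

$$\Sigma_N(\phi\delta)\to[\delta]\!\int\!\phi,\qquad \Sigma_N(\delta^2/r)\le C,\qquad \Sigma_Nr\le C,\tag{6}$$

the last after discarding $o(N^2)$ collisions.

**Tame fields.** Consider a bounded field $F_n$ that changes only at collisions, and let $g=F_{n+1}-F_n$ just before a collision on $(n,n+1)$. Suppose the update is $F_n\to F_n+J$, $F_{n+1}\to F_{n+1}-J$, followed by a correction of $\ell^1$ norm at most $\varepsilon$, where

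$$|J|\le C,\qquad |J|^2\le r\varepsilon,\qquad |g-J|^2\le\varepsilon/r .\tag{7}$$

We call $F$ *tame* if $\sum\varepsilon=O(N)$ over the collisions that lie in or affect any given window. By (6) and the Cauchy–Schwarz inequality,

$$\sum|J|+\sum\delta|g-J|\le CN^{3/2}\Big(\sum\varepsilon\Big)^{1/2}+o(N^2).\tag{8}$$

Appendix B uses only (6) to show that a tame field has a subsequence with a limit $\bar F(y,s)$ such that:

- (B1) $F\to\bar F$ weakly in $y$ for every $s$.
- (B2) $\Sigma_N(\phi\,\delta|F_{n+1}-\varphi|^2)\to[\delta]\int\phi|\bar F-\varphi|^2$ for every continuous $\varphi$.
- (B3) $\Sigma_N\big(\phi\,\delta N(g-J)\big)\to-[\delta]\int\bar F\,\partial_y\phi$.

Call a collision weight $W$ *equi-integrable* if, in each window, $\limsup_N\Sigma_N(|W|1_{|W|>\lambda\delta})\to0$ as $\lambda\to\infty$. Property (B2) is strong convergence. Hence, if such a weight converges weakly to $\bar W$, then $WF^k$ converges weakly to $\bar W\bar F^k$.

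**Linear dynamics.** The mean charge profile $u_n$ evolves with $J=pg$ and no correction. We denote this averaging map by $\mathsf T$. Each collision lowers $\sum u_n^2$ by $2e$, where $e=\kappa g^2$. Let $P_s=\exp(s\mathcal D\partial_y^2)$. Appendix C proves for regular sequences:

- (H1) If $u$ starts from the cell averages of $u_0\in L^2\cap L^\infty$, then $u(s)\to P_su_0$ in $L^2$. The weight $N^2e$ is equi-integrable, has asymptotically no mass outside large windows, and converges weakly to $\mathcal D(\partial_yP_su_0)^2$. The same holds backward in time.
- (H2) If $S/N\to y_0$, then $\mathbb EY/N\to\int_{y_0}^\infty dy\,P_11_{(-\infty,0]}$.

### C. Mapping to the simple exclusion process

Mark the charges that start at labels $-KN<n\le0$, and let $\nu_n(s)\in\{0,1\}$ be the occupation numbers of the marks. Define

$$Z_s(w)=\mathbb E\prod_n(1+w_n)^{\nu_n(s)} .$$

We need one theorem of Borcea, Brändén and Liggett [11]. If a multi-affine polynomial has no zeros with all variables in the open upper half-plane, then the same is true of any convex combination of it and its image under a transposition of two variables.

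A collision acts on $Z$ in exactly this way. In the variables $1+w_n$, the polynomial $Z_0$ is a monomial and $Z_s$ is homogeneous, so the half-plane can be rotated. Thus $Z_s\neq0$ whenever all $\mathrm{Re}\,w_n>-1$. The same theorem shows that the number of charges moving from one set of labels to another has a real-rooted generating function. It is therefore a sum of independent Bernoulli variables.

Define

$$m_n=\partial_n\ln Z,\qquad c_{jk}=\partial_j\partial_k\ln Z,\qquad \mathcal M=\frac{\partial_n\partial_{n+1}Z}Z=m_nm_{n+1}+c_{n,n+1}.$$

Since $Z$ is affine in $w_n$ and has no zero in the half-plane, $|m_n|\le1/\mathrm{Re}(1+w_n)$. By Hurwitz's theorem, $\partial_nZ$ is either zero-free there or identically zero, so it obeys the same bound. Also, $Z(\lambda w)$ has degree $O(N)$ in $\lambda$. On the complex polydisc $\|w\|_\infty\le1/3$ this gives

$$|m_n|\le\tfrac32,\qquad|\mathcal M|\le\tfrac94,\qquad|\ln Z|\le CN .$$

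On the smaller polydisc $\|w\|_\infty\le1/4$, a function analytic on the larger one has a gradient with $\ell^1$ norm at most $C$ times its supremum (Cauchy). The same bound holds for the Frobenius norm of its Hessian (Parseval). In particular,

$$\|m\|_1\le CN,\qquad\sum_k|c_{jk}|\le C,\qquad\|c\|_F\le CN.\tag{9}$$

**Exact evolution.** With $g=w_{n+1}-w_n$, we have $(\mathsf Tw)_n(\mathsf Tw)_{n+1}=w_nw_{n+1}+\kappa g^2$. The functionals after ($+$) and before ($-$) a collision are therefore related by

$$\ln Z^+(w)=\ln Z^-(\mathsf Tw)+\ln\big(1-\kappa g^2\mathcal M^-(\mathsf Tw)\big).\tag{10}$$

Since $|\kappa g^2\mathcal M|\le1/4$, the last term can be written as $\kappa g^2\tilde{\mathcal M}(w)$, with $\tilde{\mathcal M}$ analytic and bounded.

Fix a final time and a real final profile $w\in L^2$ with $\|w\|_\infty<1/4$. Evolve it backward with $\mathsf T$, and evaluate all quantities along this solution. Then $e=\kappa g^2$ is its dissipation, and $\sum e=O(N)$. Differentiating (10) gives

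$$m^+=\mathsf Tm^-+2\kappa g\tilde{\mathcal M}\,\nabla g+e\,\nabla\tilde{\mathcal M},\tag{11}$$

where $\nabla g$ has entries $-1,+1$ at $n,n+1$. With $g_m=m^-_{n+1}-m^-_n$, it follows that

$$\|m^+\|_2^2-\|m^-\|_2^2\le-2\kappa g_m^2+C\kappa|g||g_m|+Ce\le-\kappa g_m^2+Ce .$$

Thus $\sum\kappa g_m^2=O(N)$. So $m$ is tame, with $J=pg_m-2\kappa g\tilde{\mathcal M}$ and $\varepsilon=C(e+\kappa g_m^2)$.

By (8), $\Sigma_N(\phi\,\delta|g_m|)\to0$. Appendix D shows that $\Sigma_N(\phi\,\delta\,c_{n,n+1}^2)\to0$ as well. Hence $\mathcal M$ can be replaced by $m_{n+1}^2$ against any equi-integrable weight.

**Scaling limit.** Since $\|m\|_2^2\le CN$, the functionals $N^{-1}\ln Z_s(w)$ are uniformly Lipschitz in $w\in L^2$ on the polydisc. By (10) and (H1), they are asymptotically equicontinuous in $s$. Along a subsequence they therefore converge, for all $s$ and $w$, to a bounded analytic functional $\Lambda_s(w)$.

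By Vitali's theorem and (H1), the weak limit of $m$ is $\mu_s=\delta\Lambda_s/\delta w$, evaluated on the limiting backward solution. We now sum (10) over collisions. Equi-integrability gives $\sum e^2=o(N)$, so the logarithm can be linearized. Using (H1) and (B2), we obtain

$$\Lambda_s(w)=\Lambda_0(P_sw)-\mathcal D\int_0^sds'\!\int dy\,\big(\partial_yP_{s-s'}w\big)^2\,\big(\mu_{s'}(P_{s-s'}w)\big)^2,\tag{12}$$

with $\Lambda_0(w)=\int_{-K}^0dy\,\ln(1+w)$. A Hamilton–Jacobi equation for an analytic cumulant functional was used in a similar way for the Boltzmann gas in Ref. [12].

**Uniqueness.** Let $\Lambda$ and $\Lambda'$ be two such solutions, both with $\|\mu\|_\infty\le3/2$. Suppose that $(\Lambda_s-\Lambda_s')(\lambda w)=O(\lambda^k)$ for all $s$ and $w$, which is true for $k=1$. The Schwarz lemma then gives

$$\|(\mu_s-\mu'_s)(\lambda w)\|_\infty\le3\,(4|\lambda|\,\|w\|_\infty)^{k-1}.$$

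The squared gradient in (12) supplies two more powers of $\lambda$, so $(\Lambda_s-\Lambda'_s)(\lambda w)=O(\lambda^{k+1})$. By induction, $\Lambda=\Lambda'$.

**Comparison with the SEP.** This derivation used only (6) and (H1), so it also applies to the following brickwork circuit. Update even and odd bonds alternately, each at time intervals $p_N/\mathcal D$, with exchange probability $p_N$. Assign auxiliary velocities $\pm p_N/2$ to alternate sites, so that $\delta=p_N$. Then (6) holds with $[\delta]=\mathcal D$.

At fixed $N$, this circuit tends to the SEP as $p_N\to0$. If $p_N$ decreases fast enough, (H1) reduces to the standard convergence of the lattice heat equation. The kink gas and the SEP therefore have the same $\Lambda$.

Let $S/N\to y_0$, and let $Y^K$ count the marked charges that end in $(S,KN]$. Choosing $w=(z-1)1_{(y_0,K]}$ shows that $N^{-1}\ln\mathbb Ez^{Y^K}$ has the same limit in both models for $z$ near 1. These functions are analytic and locally bounded in $|z-1|<1$, so Vitali's theorem extends this to all $z\in(0,1)$.

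It remains to remove $K$. By (H1) and (H2), $\limsup\mathbb E(Y-Y^K)/N=\epsilon_K$, which tends to zero as $K\to\infty$. The difference $Y-Y^K$ is the sum of two counts, each a sum of independent Bernoulli variables. Each such count $X$ obeys $\mathbb Ee^{\lambda X}\le\exp[(e^\lambda-1)\mathbb EX]$. For $0<\vartheta<1$, Hölder's inequality then gives

$$\ln\mathbb Ez^Y\le\ln\mathbb Ez^{Y^K}\le\vartheta\ln\mathbb Ez^Y+C_\vartheta\,\epsilon_KN+o(N).$$

Here $|\ln\mathbb Ez^Y|\le CN$ by Jensen's inequality. Letting $K\to\infty$ and then $\vartheta\to1$ in both models proves (5).

### D. Thermal average

Equation (5) holds along every regular sequence, so it holds uniformly on $\mathcal G_N$ for $|S|\le KN$. The complement of $\mathcal G_N$ contributes at most $e^{-\Gamma N}$ to (3), and $|S|>KN$ contributes at most $z^{KN/2}$. Both are negligible for large $\Gamma$ and $K$.

For $|k|\le KN$ and $x=O(t^{3/4})$, Stirling's formula gives

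$$\mathrm{Prob}(S=k)=\exp\big[-x^2/(4Dt)+o(N)\big].$$

The function $\omega$ is minimal at $\zeta=0$, where it equals $\mathrm{Li}_{3/2}(1-z)/\sqrt\pi$. Summing over the $O(N)$ values of $k$ gives the upper bound in (4). The term $k=0$ gives the lower bound. This completes the proof.

A restriction on $\bar\eta$ is necessary. At $\bar\eta=\pi$, Eq. (3) gives $C_\eta(0,t)=\langle(-1)^S\rangle=e^{-2t/\tau}$. For $\cos\bar\eta\le0$, Eqs. (3) and (4) still show that the right side of (4) is an upper bound on $\ln|C_\eta|$.

## IV. Full counting statistics

Set $x=0$. At fixed lines, the variance of $Y$ is at most its mean. By (H2), $(2Y+S)/\sqrt t-2\sqrt{\mathcal D}A(\zeta)$ therefore tends to zero in probability. Moreover, $S/\sqrt{t/\tau}$ becomes a standard Gaussian variable.

Since $\Delta Q$ is a sum of $2Y+S$ independent signs, $q=t^{-1/4}\Delta Q$ converges in distribution, with density

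$$P(q)=\int\frac{du}{2\pi}\,\frac{e^{-u^2/2-q^2/(2V(u))}}{\sqrt{V(u)}},\qquad V(u)=2\sqrt{\mathcal D}\,A\Big(\frac u{2\sqrt{\mathcal D\tau}}\Big).\tag{13}$$

This is the family of distributions found for the automaton in Refs. [6,9]. Equation (13) establishes it for every kink gas obeying (1), with the same $\mathcal D$ as in (4).

## V. Charge diffusion constant

Consider solutions of the linear dynamics whose gradient $G$ before each collision is a translation covariant function of the lines, with $[\kappa G^2]<\infty$. For them, define

$$a(G)=\frac{[\delta(1-p)G]}{[\delta]},\qquad b(G)=[pG].\tag{14}$$

Appendix C shows that these gradients form a one-dimensional space, and that on it

$$[\kappa G^2]=a(G)\,b(G).\tag{15}$$

If $G^*$ is the solution with $a(G^*)=1$, then

$$\mathcal D=[pG^*]=[\kappa G^{*2}].\tag{16}$$

The Cauchy–Schwarz inequality, applied to each expression in (14), gives $\mathcal D^2\le[r]\mathcal D$ and $[\delta]^2\le[\delta^2/r]\mathcal D$. Hence

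$$\frac{[\delta]^2}{[\delta^2/r]}\le\mathcal D\le[r].\tag{17}$$

These bounds hold at any temperature and involve only two-body integrals. They coincide for $r=\lambda\delta$, where $\mathcal D=\lambda\rho\int dv\,v^2f$ exactly.

For the sG rule (2) at fixed $\gamma$, Appendix E shows that the upper bound is attained as $T\to0$:

$$\alpha=\mathcal D\tau=\frac{2\sqrt2}{\xi^2\sin^2(\pi/\xi)}\,\frac TM\,\big(1+o(1)\big).\tag{18}$$

Equations (4) and (18) give an explicit decay rate in the regime $T\ll M$, where the semiclassical description is meant to apply.

## VI. Conclusions

We proved that vertex operator correlations in the stochastic kink gas decay as a stretched exponential, with the SEP dependence on $\bar\eta$, at any transmission strength allowed by (1). Neither integrability nor rare transmission is needed. Atypical trajectories do not change the rate. One constant $\mathcal D$ fixes both this rate and the distribution of the transferred charge.

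Three questions remain open. Our accuracy is $e^{o(\sqrt t)}$, so we do not test the $t^{-1/4}$ prefactor proposed in Ref. [3]. For $\cos\bar\eta\le0$ we have only an upper bound. Finally, we took the stochastic kink gas as given and did not derive it from a quantum Hamiltonian.

## Appendix A: Regular configurations

Fix $\Gamma$, a window, finitely many $\phi$ and $\psi$, and a tolerance. We establish (R1) within this tolerance, and (R2), outside an event of probability $O(e^{-(\Gamma+1)N})$. The constant in (R2) depends only on $\Gamma$ and the window. Enlarging these data slowly with $N$ then defines $\mathcal G_N$.

Tile the physical region $|x|\le2N^2$, $0\le t'\le N^2$ with squares of side $N$. A line *visits* a square if it meets the concentric square of side $2N$. By Poisson tail bounds, each square is visited by at most $BN$ lines, where $B=B(\Gamma)$. Given $\epsilon$, we can choose $v_0$ so small that at most $\epsilon N$ of these are *slow*, meaning $|v|<v_0$.

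The *tube* is the set of squares that contain a point with label in the window. Their centers have labels of modulus at most $(K+B)N+1$. For $B'$ large, any two such centers satisfy

$$|x_1-x_2|\le\tfrac12v_0|t_1-t_2|+B'N.\tag{A1}$$

Indeed, the label difference of two points is a difference of Poisson variables with mean $\rho(x_1-x_2)$ and variance at most $\rho(|x_1-x_2|+|t_1-t_2|)$. If (A1) fails, the label difference is below half its mean in modulus with probability at most $e^{-cB'N}$, where $c=c(v_0)>0$. A union bound over pairs of centers gives (A1). By monotonicity of the labels, this also confines the tube to the tiled region.

By (A1), there are only $e^{O(N)}$ possible tubes, each with $O(N)$ squares. Each splits into $O(1)$ classes such that no non-slow line visits two squares of the same class.

Suppose that a property of the non-slow lines visiting a square has probability at most $q$. By independence within classes and a union bound, it occurs in $k$ squares of the tube with probability at most $e^{CN}q^{k/C}$. We may therefore assume that it occurs in at most

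$$C'N/\ln(1/q)\tag{A2}$$

squares of the tube.

**Proof of (R1).** For the gas of non-slow lines, the ergodic theorem gives the following in one square, with probability tending to one:

- Label differences agree with their means within $\epsilon N$.
- On each subsquare of side $\epsilon N$, the sum of $\psi$ agrees with its mean within $\epsilon$ times the area.
- The squared numbers of collisions in unit cells sum to at most $CN^2$.

By (A2), these fail in only $o(N)$ squares of the tube. The rows containing such squares hold $o(N^3)$ collisions of the tube.

In the other rows, restore the slow lines. They shift label differences within a square by at most $\epsilon N$ and add at most $\epsilon BN^2$ collisions. They alter $\psi$ in $O(\epsilon N^2)$ unit cells, which contain $O(\sqrt\epsilon N^2)$ of the original collisions. The window occupies at most $2K/\rho+O(1)$ squares in such a row. Taking $\epsilon$ and $v_0$ small proves (R1).

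**Proof of (R2).** Use (A1) and (A2) with $v_0=1/2$. The expected number of lines with $h^2>N^{1/4}$ that visit the tiled region is below one. So we may assume that there are at most $N/\sqrt{\ln N}$ of them. Each visits $O(1)$ squares of the tube, and we discard their $o(N^2)$ collisions.

For a given square, let $NX$ be the sum of $h^2$ over the remaining visiting lines with $|v|>1/2$. The Poisson exponential formula gives $\langle e^{N^{3/4}X}\rangle\le e^{CN^{3/4}}$. By (A2), $X>C+1$ in at most $O(N^{1/4})$ squares of the tube, and always $X\le BN^{1/4}$. Thus $\sum X^2=O(N)$. By (1), the sum of $r^2$ in a square is at most $N^2(CB+X)^2$, which proves (R2).

## Appendix B: Momentum balance

For smooth $\phi$, the time variation of $N^{-1}\sum_n\phi F_n$ is at most $C(1+N^{-2}\sum|J|+N^{-1}\sum\varepsilon)$. This is bounded by (8), so Helly's theorem gives (B1).

Let $v_n$ be the velocity of kink $n$, and let $H$ be any field supported in a window. At fixed $H$, the velocity exchange and the flux $J$ change $\sum_nv_nF_nH_n$ by

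$$(\delta F_{n+1}-vJ)(H_{n+1}-H_n)+\delta(g-J)H_n.\tag{B.1}$$

For tame $F$, the sum of (B.1) over all collisions is therefore

$$O\Big(N\|H\|_\infty+\sum_n\mathrm{Var}\,H_n\Big),\tag{B.2}$$

where Var is the total variation in time.

Let $F^\epsilon$ be a smooth average of $F$ over a distance $\epsilon N$ in $n$. There is a convolution $\mathcal K$ of $F$, with kernel bounded by one and supported within $\epsilon N$, such that $\mathcal K_{n+1}-\mathcal K_n=F_{n+1}-F^\epsilon_{n+1}$. Take $H=\phi\mathcal K$, in the spirit of Bony's interaction functional [13].

Then $\|H\|_\infty\le C\epsilon N$, and (8) gives $\sum_n\mathrm{Var}\,H_n\le C\epsilon N^3$. Apply (B.1), (B.2) and (8) with the tame field $B=1$ or $B=F^*$ in place of $F$. The result is

$$\limsup_N\big|\Sigma_N\big(\phi\,\delta\,B_{n+1}(F_{n+1}-F^\epsilon_{n+1})\big)\big|\le C\epsilon .\tag{B.3}$$

At fixed $\epsilon$, the field $F^\epsilon$ is uniformly Lipschitz in $y$ and has bounded variation in $s$. Freezing it on time intervals of length $\Delta s$ costs $O(\Delta s)$ in (B.3), by (6). By (B1), we may thus replace it by its limit $\bar F^\epsilon$.

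Now let $\epsilon\to0$. The choice $B=1$ shows that $\delta F$ converges weakly to $[\delta]\bar F$. The choice $B=F^*$ then shows that $\delta|F|^2$ converges weakly to $[\delta]|\bar F|^2$. Expanding the square gives (B2). Finally, (B3) follows from (B.1) with $H=\phi$, after division by $N^2$.

## Appendix C: Linear dynamics

**Stationary solutions.** Seen from a tagged kink, the gaps and velocities are independent, identically distributed in $n$, and stationary in time [14]. The mean ergodic theorem for label and time shifts gives $\Sigma_N(\phi W)\to[W]\int\phi$ for every integrable covariant $W$.

Let $\mathcal H$ be the Hilbert space of real covariant collision functions with squared norm $[\kappa G^2]$. A *face* is the domain between consecutive collisions 1 and 2 on one bond. The gradients of solutions are characterized by one relation for each face,

$$G_2=(1-2p_1)G_1+\sum_ip_iG_i,\tag{C1}$$

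where $i$ runs over the intervening collisions on the two adjacent bonds. Let $\mathcal S\subset\mathcal H$ be the subspace obeying (C1). The functionals $a$ and $b$ are bounded on $\mathcal H$ by (1).

For $G\in\mathcal S$, let $U$ be a solution with gradient $G$, and put $F=e^{iU/N}$. Along a subsequence, almost every configuration is regular and obeys the ergodic averages used here. The field $F$ is tame, with $\varepsilon=C\kappa G^2/N^2$. Taylor expansion gives

$$NJ\simeq ipGF,\qquad N(g-J)\simeq i(1-p)GF,\qquad N^2\Delta(F_n+F_{n+1})\simeq\kappa G^2F,$$

where $\Delta$ is the change at the collision. The relative errors are $O(\min(1,|G|/N))$, and they drop out by dominated convergence.

All these weights are equi-integrable. So (B3) and the balance equation for $\sum_n\phi F_n$ give

$$\partial_y\bar F=ia\bar F,\qquad\partial_s\bar F=ib\,\partial_y\bar F+[\kappa G^2]\bar F=\big([\kappa G^2]-ab\big)\bar F.$$

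But $|\bar F|=1$ by (B2), which proves (15). In particular, $a(G)=0$ implies $G=0$, so $\dim\mathcal S\le1$.

**Convergence.** We use two-scale convergence [15]. The family in (R1) is chosen as a countable algebra that is dense in $\mathcal H$, is closed under time reversal, and contains $p$, $\delta$ and the observables used below.

Let $u$ be a bounded solution with $\sum e=O(N)$ on a regular sequence. It is tame. By the Cauchy–Schwarz inequality, (R1) and the Riesz theorem, there are a subsequence and a function $G\in L^2(dy\,ds;\mathcal H)$ with

$$\Sigma_N(\phi\psi\,\kappa Ng)\to\int\phi\,[\psi\kappa G].\tag{C2}$$

The gradients $g$ obey (C1) exactly. Multiply that relation by $N\phi\chi$, where $\chi$ is a bounded local function of the face. Require $\chi$ to vanish unless the face has diameter and number of corners at most $L$, with $\kappa\ge1/L$ at every corner. Sum over faces and regroup by collisions. Since $\phi$ varies by $O(1/N)$ on a face, (C2) gives (C1) for $G$, tested against $\chi$. A countable dense set of such $\chi$, with $L\to\infty$, shows that $G(y,s)\in\mathcal S$ almost everywhere.

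Equation (C2) extends to two unbounded observables:

- For $\psi=1/(1-p)$, the collisions with $r>\lambda$ contribute $O(\lambda^{-1/2})$ in the limit, by (R2).
- For $\psi=\delta/p$, those with $p<1/\lambda$ contribute $O([1_{p<1/\lambda}]^{1/2})$, by (1) and (R1).

Consequently, (B3) and charge conservation give

$$\partial_y\bar u=a(G),\qquad\partial_s\bar u=\partial_yb(G).$$

A nonconstant initial profile excludes $\mathcal S=\{0\}$. So $G^*$ exists, $G=(\partial_y\bar u)G^*$, and $\bar u$ is the bounded solution of $\partial_s\bar u=\mathcal D\partial_y^2\bar u$, with $\mathcal D$ given by (16).

**Proof of (H1).** For $u_0\in L^2$, the exact energy balance and weak lower semicontinuity give

$$\limsup\Sigma_N(N^2e)\le\tfrac12\big(\|u_0\|_2^2-\|\bar u(1)\|_2^2\big)=\mathcal D\!\int(\partial_y\bar u)^2=\int[\kappa G^2].$$

The reverse inequality follows from (C2), and the same argument applies on every interval $[0,s]$. The norms therefore converge, and $u(s)\to\bar u(s)$ strongly.

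If a finite sum $\Psi=\sum\phi_i\psi_i$ approximates $G$, expanding the square gives

$$\Sigma_N\big(\kappa(Ng-\Psi)^2\big)\to\int[\kappa(G-\Psi)^2].$$

The right side can be made arbitrarily small. Since $\Psi$ is bounded and compactly supported, and $[1_{\delta<1/\lambda}]\to0$, the claims about $N^2e$ follow. Time reversal preserves the law of the lines and the collision rule, so the backward dynamics has the same $\mathcal D$.

**Proof of (H2).** Start from $u_n=1_{n\le0}$, and let $Y_0$ be the number of charges that cross from $n\le0$ to $n>0$. At the final time,

$$2\sum e=\sum_nu_n(1-u_n)\le2\,\mathbb EY_0 .$$

Averaging the integrated current over $N$ adjacent bonds and using (8) gives $\mathbb EY_0\le CN+C(N\sum e)^{1/2}$. Hence $\sum e=O(N)$, and the convergence argument above applies. Finally, $\mathbb EY=\sum_{n>S}u_n$ is determined by the current across a smoothed step and by the profile in a window. Both converge, which gives (H2).

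## Appendix D: Pair correlations

At a collision on $(n,n+1)$, let $d_k=c_{n+1,k}-c_{nk}$ for $k\ne n,n+1$. Differentiating (10) twice shows that the off-diagonal entries of $c$ change in three ways:

1. Each pair $(c_{nk},c_{n+1,k})$, and its transpose, exchanges the flux $J_k=pd_k-2\kappa g\,\partial_k\tilde{\mathcal M}$.
2. There is a correction with Frobenius norm at most $Ce$.
3. The entry $c_{n,n+1}=\mathcal M-m_nm_{n+1}$ changes by $O(e+\kappa g_m^2)$. This follows from (11) and from the fact that the collision leaves $\partial_n\partial_{n+1}Z$ unchanged.

By (9), the sum of squares of the off-diagonal entries changes by at most

$$-\kappa\|d\|_2^2+CN(e+\kappa g_m^2).$$

It vanishes initially, so $\sum\kappa\|d\|_2^2=O(N^2)$. Define $\varepsilon'=C\big(\kappa\|d\|_2^2+N(e+\kappa g_m^2)\big)$. Then

$$\|J\|_2^2\le r\varepsilon',\qquad\|d-J\|_2^2\le\varepsilon'/r,\qquad\sum\varepsilon'=O(N^2).$$

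For a smooth cutoff $\chi(n/N)\ge0$, consider

$$I=\sum_j\chi_jv_jF_j,\qquad F_j=\sum_{k\neq j}\mathrm{sgn}(j-k)\,c_{jk}^2 .$$

By (9), $F$ is bounded and $|I|\le CN$.

At a collision, separate the terms $\mp c_{n,n+1}^2$ from $F_n$ and $F_{n+1}$. The velocity exchange changes their contribution to $I$ by $\delta(\chi_n+\chi_{n+1})c_{n,n+1}^2$.

The rest of $F$ obeys the update (7) with $\varepsilon'$ in place of $\varepsilon$, after enlarging its constant. To see this, note that the rows of $c$ have bounded norm, and that the flux changes $c_{nk}^2+c_{n+1,k}^2$ by $-2J_k(d_k-J_k)$. By (B.1) with $H=\chi$, and by (8), all changes of $I$ other than the separated one add up to $O(N^{5/2})$. Therefore

$$\Sigma_N\big(\chi\,\delta\,c_{n,n+1}^2\big)=O(N^{-1/2}).$$

## Appendix E: Low temperature limit

Measure lengths in units of $1/\rho$ and velocities in units of $\sqrt{T/M}$, and put $\epsilon=T/\big(M\xi^2\sin^2(\pi/\xi)\big)$. As $T\to0$, the law of the lines near a collision converges in total variation to that of a Maxwell gas. Also, $r/\epsilon\ge\delta^2$ and $r/\epsilon\to\delta^2$, with uniformly bounded second moment.

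By (16) and (17), $\sqrt{\kappa/\epsilon}\,G^*$ is bounded in mean square. Take a subsequential weak limit, tested against bounded local observables, and write it as $\delta G_0$. Equations (14) and (16) give

$$[\delta G_0]=[\delta],\qquad\mathcal D/\epsilon\to[\delta^2G_0].$$

We test (C1) on bounded faces whose corners have bounded velocities and $\delta\ge1/L$. Since $p\to0$ there, the limit relation is $G_2=G_1$. Thus $G_0$ is constant in time on each bond.

The time averages of $\delta$ and $\delta^2$ on a bond are deterministic. To see this, permute finitely many of the independent pairs (gap, velocity). The lines outside the affected range are merely translated, and those inside keep the same set of velocities. The bond has zero asymptotic velocity, so it eventually stops meeting the inner lines, and the number of them on its left is unchanged. Its subsequent collisions are therefore the same. The Hewitt–Savage zero–one law shows that the time averages are constant.

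It follows that

$$\frac{[\delta^2G_0]}{[\delta^2]}=\frac{[\delta G_0]}{[\delta]}=1,$$

so $\mathcal D/\epsilon\to[\delta^2]$. For the Maxwell gas in these units, $[\delta^2]=2\sqrt2/\tau$, which proves (18).
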